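\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\jx}{\langle\xi\rangle}

\begin{document}
\title[Singular sets for the $\sigma_k$-Loewner--Nirenberg problem]
{Singular sets of every integer dimension for the $\sigma_k$-Loewner--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{LN}, Li--Nguyen showed that for $k\ge2$ the solution of the $\sigma_k$-Loewner--Nirenberg problem on an annulus is singular along a hypersurface. They asked whether singular sets of other dimensions occur, and whether a smooth subsolution forces the solution to be smooth. For all $n\ge3$, $2\le k\le n$ and integers $0\le m\le n-2$, we construct a smooth bounded domain in $\R^n$ on which the singular set has dimension exactly $m$. We also answer the second question in the negative. The main tool is a microscopic spacetime convexity principle, combined with a deformation, in which the squared distance to an axis of symmetry plays the role of time.
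\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the interior singularities of complete conformal metrics with constant $\sigma_k$-curvature in the negative cone. Let $n\ge3$ and $2\le k\le n$, and let $\Gamma_k$ be the cone of symmetric matrices on which $\sigma_1,\dots,\sigma_k$ are positive. For a metric $w^{-2}|dx|^2$, the matrix $S[w]=|\n w|^2I-2w\n^2w$ represents $-2$ times the Schouten tensor. The {\it $\sigma_k$-Loewner--Nirenberg problem} on a smooth bounded domain $\Omega\subset\R^n$ is
\begin{equation}\label{1.1}
\sigma_k(S[w])=N:=\binom nk,\quad S[w]\in\Gamma_k,\quad w>0\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega .
\end{equation}
It is usually written for $u=w^{-(n-2)/2}$.

For $k=1$, Loewner--Nirenberg \cite{LoN} found a unique smooth solution. For $k\ge2$ the interior second derivative estimate fails, see Sheng--Trudinger--Wang \cite{STW}. Gonz\'alez--Li--Nguyen \cite{GLN} proved that \eqref{1.1} has a unique viscosity solution, which is locally Lipschitz. Its {\it singular set} consists of the points near which it is not $C^2$. Building on Chang--Han--Yang \cite{CHY}, Li--Nguyen \cite{LN} showed that on an annulus the singular set is an $(n-1)$-sphere, across which the gradient jumps. Li--Nguyen--Xiong \cite{LNX} proved that the solution is smooth near $\partial\Omega$, and is not $C^1$ if $\partial\Omega$ is disconnected. Recently, Duncan--Nguyen \cite{DN} studied singular sets which are hypersurfaces, Fang--Gursky \cite{FG} related admissibility to topology, and Wu \cite{Wu} proved that the singular set is empty on bounded convex domains.

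We consider the last and the first of the questions posed in \cite{LN}.

\smallskip
\noindent{\bf Question A.} Given $n$, $k$ and $m\ne n-1$, is there a smooth domain on which the singular set has Hausdorff dimension $m$?

\noindent{\bf Question B.} If the problem on a smooth bounded domain has a smooth subsolution, must it have a smooth solution?
\smallskip

For the Dirichlet problem in the positive cone, the answer to Question B is yes, by Guan \cite{G}. Our results are the following.

\begin{theorem}\label{th1}
Let $n\ge3$, $2\le k\le n$ and $m\in\{0,1,\dots,n-2\}$. There is a smooth bounded domain $\Omega\subset\R^n$ on which the singular set of the solution $w$ of \eqref{1.1} is a round $m$-sphere if $m\ge1$, and a single point if $m=0$. If $m\le n-k$, then $w\in C^{1,1/(2k-1)}_{\rm loc}(\Omega)$. If $m>n-k$, then $w$ is not differentiable at the singular points.
\end{theorem}

\begin{theorem}\label{th2}
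For $m\le n-k$, the domain in Theorem \ref{th1} carries a positive function $\bar w\in C^\infty(\Omega)$ which tends to $0$ at $\partial\Omega$ and satisfies $S[\bar w]\in\Gamma_k$ and $\sigma_k(S[\bar w])\ge N$. Thus $\bar w^{-(n-2)/2}$ is a smooth subsolution, and the answer to Question B is no for all $2\le k\le n$. For $m=0$ the domain is diffeomorphic to a ball.
\end{theorem}

\begin{remark}
Together with the annulus, Theorem \ref{th1} shows that every integer from $0$ to $n-1$ occurs in Question A, for every $k$. We do not decide whether non-integer dimensions occur.
\end{remark}

The range $m>n-k$ reduces to an ordinary differential equation. For $m\le n-k$ we deform a thin symmetric domain until its solution first becomes singular. The difficulty is to locate that singularity exactly, since the equation degenerates there.

For this we use microscopic convexity, which goes back to Caffarelli--Friedman \cite{CF} and was developed for fully nonlinear equations by Bian--Guan \cite{BG}, among others. Chen--Ma--Salani \cite{CMS} and Chen \cite{C} proved spacetime versions for the level sets of solutions to parabolic equations. Once the spatial block of the second fundamental form is controlled, they apply the maximum principle to what remains, which is essentially a Schur complement. Strict convexity can then be carried along a deformation. Their theorems do not apply to \eqref{1.1}, but we follow this scheme. In our domains the logarithm $v$ of the conformal factor depends on a transversal variable $z$ and on a variable $\rho$ comparable to the squared distance to an axis. We regard $\rho$ as time and prove a maximum principle for $v_{\rho\rho}-v_{\rho z}^2/v_{zz}$ whose constants do not depend on the ellipticity. Uniform convexity in $(z,\rho)$ then forces the first singularity to lie on $\{z=\rho=0\}$.

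Legendre-type transforms were used to produce isolated singularities for special Lagrangian equations by Nadirashvili--Vl\u adu\c t \cite{NV} and Wang--Yuan \cite{WY}. Our use of Savin's theorem \cite{S} follows \cite{LNX}.

Section 2 collects preliminaries, and Section 3 describes solutions in thin domains. Section 4 contains the spacetime convexity principle. Both theorems are proved in Section 5.

\section{Preliminaries}

\subsection{Viscosity solutions}
Let $g$ be a metric conformal to $|dx|^2$, with Schouten tensor $A_g$. Put
\[
S[W]=|\n W|^2I-2W\n^2W-2W^2A_g ,
\]
computed in a $g$-orthonormal frame. If $W^{-2}g=w^{-2}|dx|^2$, then $S[W]$ and $S[w]$ have the same eigenvalues. Let $F=(\sigma_k/N)^{1/k}$ on $\Gamma_k$ and $F=0$ elsewhere. This function is continuous, nondecreasing, and concave on $\Gamma_k$.

A positive continuous $W$ is a {\it subsolution} if $F(S[\varphi])\le1$ wherever a $C^2$ function $\varphi$ touches it from above. It is a {\it supersolution} if $F(S[\varphi])\ge1$ wherever $\varphi$ touches it from below, and a {\it solution} if it is both. This is the definition in \cite{GLN,LN}, except that passing from $u$ to $w$ interchanges the two prefixes. Since $S[\lambda\varphi]=\lambda^2S[\varphi]$, a solution $W$ and a positive $C^2$ function $\varphi$ satisfy
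\begin{equation}\label{2.1}
\begin{aligned}
\lambda^2F(S[\varphi])&\le1\quad\text{at a local maximum of $W/\varphi$ with value }\lambda,\\
\lambda^2F(S[\varphi])&\ge1\quad\text{at a local minimum of $W/\varphi$ with value }\lambda .
\end{aligned}
\end{equation}
We use the following known facts, where $d$ is the distance to the boundary.

(F1) (\cite[Theorem 1.1, Proposition 2.2, Section 3]{GLN}) Problem \eqref{1.1} has a unique solution. On a bounded domain, a subsolution which is below a supersolution near the boundary is below it everywhere. Solutions satisfy interior Lipschitz estimates in terms of their positive upper and lower bounds. Positive locally uniform limits of solutions are solutions.

(F2) Comparison with the solutions $|r^2-|x-x_0|^2|/(2r)$ gives $w\ge d/2$ for every solution. The solution of \eqref{1.1} satisfies $w\le d+d^2/(2r)$ if there is an exterior tangent ball of radius $r$ at the nearest boundary point, and $w\ge d-d^2/(2r)$ if there is an interior one.

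(F3) A $C^{1,1}$ solution is smooth. Indeed $S$ then stays in a compact subset of $\Gamma_k$, so the Evans--Krylov and Schauder theories apply \cite{CC}.

\subsection{Elementary symmetric functions and the Legendre transform}
For a symmetric matrix $R$ and a vector $\eta\neq0$, let $R'$ be the restriction of the quadratic form $R$ to $\eta^\perp$. We recall that
\begin{gather}
\sigma_k(R+\lambda\,\eta\otimes\eta)=\sigma_k(R)+\lambda|\eta|^2\sigma_{k-1}(R'),\label{2.2}\\
R\in\Gamma_k\iff R'\in\Gamma_{k-1}\text{ and }\sigma_k(R)>0.\label{2.3}
\end{gather}

Let $g_\kappa$ be the round metric of curvature $\kappa\in(0,1]$ on the $(n-1)$-sphere, with variable $\theta$ and connection $\n$. We use the conformally flat background
\[
g=\e^{-2}g_\kappa+dz^2,\qquad 2A_g=\kappa\e^2J,\qquad J=I-2e_n\otimes e_n ,
\]
whose covariant derivative is $D=(\e\n,\partial_z)$. Write
\[
W=e^{-v},\qquad V(\theta,\xi)=\sup_z\,(\xi z-v(\theta,z)).
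\]
If $v$ is smooth and $v_{zz}>0$, then $z=V_\xi$, $W=e^{V-\xi V_\xi}$, and
\begin{equation}\label{2.4}
Dv=p:=(-\e\n V,\xi),\qquad D^2v=-\e^2\n^2V+\frac{\eta\otimes\eta}{V_{\xi\xi}},\qquad \eta:=(-\e\n V_\xi,1).
\end{equation}
Hence
\begin{equation}\label{2.5}
S[W]=R+\frac{2W^2}{V_{\xi\xi}}\,\eta\otimes\eta,\qquad
R:=W^2\big(|p|^2I-2p\otimes p-2\e^2\n^2V-\kappa\e^2J\big).
\end{equation}
We will always have $\sigma_k(R)<N$. By \eqref{2.2},
\begin{equation}\label{2.6}
\sigma_k(S)-N=(N-\sigma_k(R))\Big(\frac{\G[V]}{V_{\xi\xi}}-1\Big),\qquad
\G[V]:=\frac{2W^2|\eta|^2\sigma_{k-1}(R')}{N-\sigma_k(R)} .
\end{equation}
So the equation becomes $V_{\xi\xi}=\G[V]$, $R'\in\Gamma_{k-1}$. The quantities $W,\eta,R,\G$ do not involve $V_{\xi\xi}$, and we define them by these formulas for nonconvex $V$ as well.

Suppose that $|\xi|\le1$, $|\n V|+|\n^2V|\le C$ and $|\n V_\xi|\le C|\xi|$. Then $\eta-e_n$ and the mixed entries $R_{in}/W^2$ are $O(\e|\xi|)$. Rotating $\eta^\perp$ to $e_n^\perp$, we get
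\begin{equation}\label{2.7}
\begin{gathered}
R'=W^2\big(\xi^2I+\e^2T[V]+O(\e^2\xi^2)\big),\\
T[V]:=|\n V|^2I-2\n V\otimes\n V-2\n^2V-\kappa I .
\end{gathered}
\end{equation}

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{stab}
There is $q=q(n)$ with the following property. Let $L\ge2$. On a coordinate ball of radius $1/L$, suppose that $g\ge I/L$, $\tilde W\ge1/L$, $\|g\|_{C^{10}}+\|\tilde W\|_{C^{10}}\le L$ and $S[\tilde W]\in\Gamma_k$. Let $W$ be a solution with
\[
\delta:=\|W-\tilde W\|_{C^0}+\|F(S[\tilde W])-1\|_{C^8}\le L^{-q}.
\]
Then $W$ is smooth near the center, and at the center the derivatives of $W-\tilde W$ up to order four are at most $L^q\delta$.
\end{lemma}

\begin{proof}
The distance from $S[\tilde W]$ to $\partial\Gamma_k$ and the eigenvalues of $DF(S[\tilde W])$ lie between $L^{-C}$ and $L^C$, with $C=C(n)$. After a linear change of coordinates, the linearized operator has principal part $-\Delta$ at the center. Write $(W-\tilde W)(ry)=r^3U(y)$ with $r=L^{-C'}$. Then $U$ is a viscosity solution in $B_1$ of the degenerate elliptic equation
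\[
\mathcal F(\n^2U,\n U,U,y):=r^{-1}(1-F(S[W]))=0.
\]
For large $C'(n)$, the operator $\mathcal F$ is as close as we wish to $\Delta$ in $C^8$ on the jets of norm at most one. Moreover $\|U\|_{C^0}+\|\mathcal F(0,0,0,\cdot)\|_{C^8}\le Cr^{-3}\delta$. The implicit function theorem gives an exact solution $U_1$ with $\|U_1\|_{C^6}\le Cr^{-3}\delta$.

Savin's theorem \cite[Theorem 1.1]{S} concerns degenerate elliptic operators which vanish on the zero function and are uniformly elliptic and $C^2$ near its jets. It says that viscosity solutions which are small in $L^\infty(B_1)$ are small in $C^{2,\alpha}(B_{1/2})$. Apply it to $U-U_1$, and then apply the Schauder estimates to the linear equation satisfied by $U-U_1$.
\end{proof}

The next lemma will describe the rim of our domains. Its first step is the envelope method of Alvarez--Lasry--Lions \cite{ALL}, and we claim no novelty for it. For bounded convex domains compare Han--Shen \cite{HS} (for $k=1$) and \cite{Wu}.

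\begin{lemma}\label{para}
On $\Pi=\{x_n^2<x_1\}\subset\R^n$, every solution with $w\le d$ is smooth.
\end{lemma}

\begin{proof}
{\it Step 1: the solution $w$ of \eqref{1.1} on a smooth bounded convex domain is concave.} Its concave envelope $\hat w$ is at most $d$, by (F2). We show that $\hat w$ is a subsolution. Comparison with dilates of $w$ then gives $\hat w=w$.

For a concave function it suffices to test superjets $(p,-H)$ with $H\ge0$. This follows by applying the lemmas of Jensen and Alexandrov to its sup-convolutions, which are concave. Take such a jet at $x$, and write $x=\sum t_ix_i$ and $\hat w(x)=\sum t_iw(x_i)$ as convex combinations. Keep the boundary points $x_i$ fixed and vary the others. The theorem on sums \cite[Theorem 3.2]{CIL} gives limiting superjets $(p,-H_i)$ of $w$ at the interior points $x_i$ such that
\[
H_\delta\Big(\sum t_iy_i,\sum t_iy_i\Big)\le\sum t_iH_i(y_i,y_i),\qquad H_\delta=H-\delta H^2\ge0 .
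\]
Put $S_i=(|p|^2+\delta')I+2w(x_i)H_i>0$, $S=|p|^2I+2\hat w(x)H_\delta$ and $\lambda_i=t_iw(x_i)/\hat w(x)$. Replace $y_i$ by $w(x_i)y_i/\hat w(x)$. Since $\sum\lambda_i=1$, we get
\[
S\Big(\sum\lambda_iy_i,\sum\lambda_iy_i\Big)\le\sum\lambda_iS_i(y_i,y_i),\quad\text{that is,}\quad S\le\Big(\sum\lambda_iS_i^{-1}\Big)^{-1}.
\]
The function $1/F(X^{-1})=(N\sigma_n(X)/\sigma_{n-k}(X))^{1/k}$ is concave for $X>0$. Hence $F(S)\le\max F(S_i)$. Letting $\delta'\to0$ and then $\delta\to0$ gives $F(|p|^2I+2\hat wH)\le1$.

{\it Step 2.} Exhaust $\Pi$ by smooth bounded convex domains. Their solutions increase to a concave solution $w_\Pi$ with $d/2\le w_\Pi\le d$, which lies below every solution on $\Pi$. These bounds give $w_\Pi(x+Le_1)\ge2w_\Pi(x)$ for $L=C(1+|x|)$. So every supergradient $p$ at $x$ satisfies
\begin{equation}\label{2.8}
|p|\ge c\,w_\Pi(x)/(1+|x|).
\end{equation}
For superjets with $H\ge0$ we have $N\ge\sigma_k(|p|^2I+2w_\Pi H)\ge2w_\Pi|p|^{2k-2}\operatorname{tr}H$. Thus $\Delta w_\Pi$ is locally bounded below. By concavity $w_\Pi\in C^{1,1}_{\rm loc}$, so it is smooth.

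{\it Step 3.} Let $\varphi=w_\Pi(x+\delta e_1)(1+|x|^2)^\delta$. By \eqref{2.8},
\[
(1+|x|^2)^{-2\delta}S[\varphi]=S[w_\Pi]+O(\delta|\n w_\Pi|^2)\ge(1-C\delta)S[w_\Pi],
\]
because $S[w_\Pi]\ge|\n w_\Pi|^2I$. If $w\le d$ is a solution, then $w/\varphi\to0$ at $\partial\Pi$ and at infinity. So $w\le(1-C\delta)^{-1/2}\varphi$ by \eqref{2.1}. Letting $\delta\to0$ gives $w=w_\Pi$.
\end{proof}

\section{Solutions in thin domains}

\subsection{Approximate solutions}
Put $\jx=(1+\xi^2)^{1/2}$. When $\e=0$ we have $R=\varrho J$ with $\varrho=\xi^2W^2$, and the equation is
\[
V_{\xi\xi}=\frac{G(\varrho)}{\xi^2},\qquad G(\varrho)=\frac{(2k/n)\varrho^k}{1-(1-2k/n)\varrho^k}.
\]
The right side is smooth at $\xi=0$. Here $G$ is increasing, $G(1)=1$ and $G'(1)=n/2$. Since $\xi\varrho_\xi=2\varrho(1-G(\varrho))$, an even solution exists on all of $\R$, and $\varrho$ increases from $0$ to $1$ on $[0,\infty)$. Thus $W\asymp\jx^{-1}$ and $V_{\xi\xi}\asymp\xi^{2k-2}\jx^{-2k}$. By scaling there is an even solution $V_*$ with $V_*'(\pm\infty)=\pm1$.

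For a smooth positive function $\phi(\theta)$ put
\[
V_0(\theta,\xi)=V_*(\phi\,\xi)+\log\phi,\qquad T_\phi=T[\log\phi].
\]
The corresponding function $W_0$ is defined on $\{|z|<\phi\}$, and $W_0\asymp\phi-|z|\asymp\jx^{-1}$.

Let $\mathcal X$ be the space of smooth functions, even in $\xi$, with $|\n^i\partial_\xi^jf|\le C_{ij}\jx^{-j}$ for all $i,j$. The linearized operator at $V_0$ and $\e=0$ is
\[
L_0f=\jx^2\big(f_{\xi\xi}+\nu(\xi f_\xi-f)\big),\qquad \nu=2W_0^2G'(\varrho)\ge0 .
\]
Here $\jx^2\nu\in\mathcal X$, and $\xi^2\nu\to n$ as $|\xi|\to\infty$.

\begin{lemma}\label{ode}
The map $L_0:\mathcal X\to\mathcal X$ is onto. There is $f_*\in\mathcal X$ with $f_*\ge1$ and $L_0f_*\le-1$.
\end{lemma}

\begin{proof}
Let $E\in\mathcal X$. Since $\xi^2\nu\to n>0$, the solution of $y_\xi+\xi\nu y=\xi\jx^{-2}E$ with any smooth initial value $y(\theta,0)$ is bounded. Differentiating the equation shows that $y\in\mathcal X$. Put $Z=\int_0^\xi(\jx^{-2}E-\nu y)\,d\xi$. The homogeneous equation has a positive solution, so we can choose $y(\theta,0)$ to make $Z(\theta,\infty)=0$. Then $f=\xi Z-y$ lies in $\mathcal X$ and satisfies $f_\xi=Z$ and $L_0f=E$. To get $f_*$, take $E=-1$ and add a large constant.
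\end{proof}

Put $\mathcal N[V]=\jx^2(V_{\xi\xi}-\G[V])$. Let $V=V_0+f$, where $f\in\mathcal X$ and both $\e$ and $|f-\xi f_\xi|$ are small. Then $R=\xi^2W^2J+O(\e)$ and $\eta=e_n+O(\e)$, uniformly in $\xi$. So $N-\sigma_k(R)\ge c>0$ everywhere, and $R'\ge cI$ for $|\xi|\ge1$.

Moreover $\jx^2\G[V]$ is a smooth function of $\e$, $\n^if$ and $\jx\n^if_\xi$ ($i\le2$), with symbol bounds of order zero in $\xi$, and it is even in $\e$. By Taylor expansion and Lemma \ref{ode}, for each $M\ge6$ we find successively $f_j\in\mathcal X$ such that
\begin{equation}\label{3.1}
\tilde V=V_0+\sum_{j=1}^M\e^{2j}f_j\qquad\text{satisfies}\qquad \mathcal N[\tilde V]=O(\e^M)\ \text{ in }\mathcal X .
\end{equation}

\subsection{Comparison and regularity}
Let $\OO'\Subset\OO$ be open subsets of the sphere, and let $\phi>0$ be smooth on $\overline\OO$. The estimates below are uniform in $\kappa\in(0,1]$ and in families for which $\log\phi$ is bounded in $C^\infty$ and $\operatorname{dist}(\OO',\partial\OO)$ is bounded below.

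\begin{proposition}\label{thin}
Let $W$ be a solution in $\{\theta\in\OO,\ |z|<\phi\}$ with $C_0^{-1}\le W/(\phi-|z|)\le C_0$. Assume that $T_\phi+C_0\e I\in\overline\Gamma_{k-1}$ on $\OO$. Then the following hold over $\OO'$ as $\e\to0$.

{\rm(a)} $|V-\tilde V|\le C\e^{9/2}$.

{\rm(b)} Fix $z_0>0$. On $\{|z|\ge z_0\}$ the function $W$ is smooth, $v_{zz}\ge c$ and $|W_z|+W|W_{zz}|\le C$, while the other components of $DW$ and $WD^2W$ are $O(\e)$. Also $V-V_0\to0$ in $C^4$, with respect to $g_\kappa+d\xi^2$, for $\xi$ in compact subsets of $\R\setminus\{0\}$.

{\rm(c)} If $T_\phi-C_0^{-1}I\in\Gamma_{k-1}$ on $\OO$, then $W$ is smooth with $v_{zz}>0$ for all $|z|<\phi$, and the $C^4$ convergence holds for $\xi$ in compact subsets of $\R$.
\end{proposition}

\begin{proof}
Let $\tilde v=\sup_\xi(\xi z-\tilde V)$. Put $e=\e^{9/2}$, or $e=\e^M$ in case (c). We claim that if $|v-\tilde v|\le\omega\le C$ over $\overline\OO_1\subset\OO$, and $\OO_2\Subset\OO_1$, then
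\begin{equation}\label{3.2}
|v-\tilde v|+|V-\tilde V|\le C(\e\omega+e)\quad\text{over }\OO_2 .
\end{equation}
The hypothesis gives $|v-\tilde v|\le C$ over $\OO$. So finitely many applications of \eqref{3.2} give the bound $Ce$ near $\overline{\OO'}$, and in particular (a).

{\it Step 1: barriers.} Let $\chi(\theta)\ge0$ be smooth, equal to $0$ on $\OO_2$ and to $1$ on $\partial\OO_1$. In case (c) let $b=0$. Otherwise let $b(\xi)$ be smooth, even and supported in $[-1,1]$, with
\[
b''\ge C_1\e^3\ \text{ for }\xi^2\le C_1\e^3,\qquad b''\ge-C\e^{9/2},\qquad |b|+|b'|\le C\e^{9/2}.
\]
With $C_1$ chosen below and then $C_2$ large, set
\[
V^\pm=\tilde V\pm(\omega\chi+\delta f_*-b),\qquad\delta=C_2(\e\omega+e).
\]
At a point with $\theta=\theta_0$, we evaluate $R'$, $\G$ and $\mathcal N$ on $V^\pm\mp\omega\chi(\theta_0)$. Then $\chi$ enters only through $\e\n\chi$ and $\e^2\n^2\chi$, and
\begin{equation}\label{3.3}
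\pm\mathcal N=\delta L_0f_*-\jx^2b''+O(\delta^2+\e\delta+\e\omega+e)\le-\tfrac12\delta-\jx^2(b'')_+ .
\end{equation}

Call a point {\it bad} if $R'\notin\Gamma_{k-1}$. Then $|\xi|\le1$. By \eqref{2.7} and evenness in $\xi$,
\[
R'\in\overline\Gamma_{k-1}+W^2\big(\tfrac12\xi^2-C\e^2(\e+\omega)\big)I .
\]
So at a bad point $\xi^2$, $\operatorname{dist}(R',\partial\Gamma_{k-1})$ and $|\G|$ are all at most $C_3\e^2(\e+\omega)$. For small $\e$, the constant $C_3$ does not depend on $C_1,C_2$. Take $C_1=2C_3$.

If $\omega\ge\e$, then $|\G|<\delta/8$ at bad points. If $\omega\le\e$, then $|\G|\le b''$ at bad points, and in case (c) there are none. Together with \eqref{3.3}, this gives at every point
\begin{gather}
V^-_{\xi\xi}>\max(\G,0),\label{3.4}\\
V^+_{\xi\xi}<\G,\quad\text{and}\quad R'\in\Gamma_{k-1}\ \text{ if }V^+_{\xi\xi}\ge0 .\label{3.5}
\end{gather}
For fixed $\e$, the symbol bounds show that \eqref{3.4} and \eqref{3.5} also hold for $V_\sigma^\pm(\theta,\xi)=V^\pm(\theta,(1\pm\sigma)\xi)$ when $\sigma>0$ is small.

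{\it Step 2: comparison.} The function $\xi z-v(\theta,z)-V_\sigma^+(\theta,\xi)$ tends to $-\infty$ as $|\xi|\to\infty$ or $|z|\to\phi$. For small $\sigma$ it is negative over $\partial\OO_1$. Suppose it has a positive maximum, attained where $\xi=\xi_1$. There $\partial_\xi^2V_\sigma^+\ge0$. By \eqref{3.5}, after adding a small multiple of $(\xi-\xi_1)^2$ to $V_\sigma^+$ we have $0<\partial_\xi^2V_\sigma^+<\G$ and $R'\in\Gamma_{k-1}$.

Let $v^+$ be the local Legendre transform of $V_\sigma^+-\omega\chi(\theta_0)$. By \eqref{2.3} and \eqref{2.6}, $F(S[e^{-v^+}])>1$ at our point. But $We^{v^+}$ has a local maximum larger than $1$ there, which contradicts \eqref{2.1}. Hence $V\le V_\sigma^+$.

By \eqref{3.4}, the Legendre transform $v^-$ of $V_\sigma^-$ is smooth on $\{|z|<(1-\sigma)\phi\}$. It tends to $+\infty$ at the two ends, and $v\le v^-$ over $\partial\OO_1$. A positive maximum of $v-v^-$ is excluded in the same way, since \eqref{2.6} and \eqref{3.4} give $F<1$ for the test function. Hence $v\le v^-$, and so $V\ge V_\sigma^-$. Letting $\sigma\to0$ proves \eqref{3.2}.

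{\it Step 3: derivatives.} For $|z|\ge z_0$ the variable $\xi$ stays away from $0$, and $\tilde V_{\xi\xi}\asymp\xi^{-2}$. The operators $\xi^{-1}D$ are then combinations of $\n$ and $\xi\partial_\xi$ with coefficients of order zero. So $\tilde W=e^{-\tilde v}$ has uniformly bounded derivatives after rescaling lengths by $\phi-|z|$.

By \eqref{2.6} and \eqref{3.1}, Lemma \ref{stab} applies at this scale with a fixed $L$. It bounds four rescaled derivatives of $v-\tilde v$ by $C\e^{9/2}$. For $\xi$ in a compact subset of $\R\setminus\{0\}$, the derivatives $(\e\n,\partial_\xi)^j(V-\tilde V)$ with $j\le4$ are therefore $O(\e^{9/2})$. Thus $V-\tilde V=O(\e^{1/2})$ in $C^4$, which proves (b).

In case (c), \eqref{2.7} gives $R'\in\Gamma_{k-1}$ and $c\e^{2k-2}\le\tilde V_{\xi\xi}\le C$ for $|\xi|\le1$, if $M$ is large. In this region the $C^{10}$ norm of $\tilde W$ is $O(\e^{-q_1})$, and $F(S[\tilde W])-1=O(\e^{M-q_1})$ in $C^8$, where $q_1$ depends only on $n$. Lemma \ref{stab} and the passage to Legendre transforms lose only a further power of $\e$ that is independent of $M$. Taking $M$ large proves (c).
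\end{proof}

\section{A microscopic spacetime convexity principle}

In this section $\kappa=1$ and $0\le m\le n-k$. Put $a=n-1-m\ge k-1$. Write $\theta=(\theta',\theta'')\in\R^{m+1}\times\R^a$, and set
\[
\rho=\tfrac12|\theta''|^2,\qquad\gamma=|\n\rho|^2=2\rho(1-2\rho).
\]
A smooth $O(m+1)\times O(a)$-invariant function is smooth in $\rho$ up to $\rho=0$. Each derivative in $\rho$ is controlled by two derivatives in $\theta$.

The Hessian of $\rho$ has the eigenvalues $1-4\rho$ (in the direction $e_1$ of $\n\rho$), $1-2\rho$ and $-2\rho$, with multiplicities $1$, $a-1$ and $m$. For $V=V(\rho,\xi)$ put
\[
\mu=-V_\rho=v_\rho,\qquad h=-V_{\rho\rho}=v_{\rho\rho}-\frac{v_{\rho z}^2}{v_{zz}} .
\]
The eigenvalues of $T[V]$, with the same multiplicities, are
\begin{equation}\label{4.1}
\begin{aligned}
\tau_1&=2(1-4\rho)\mu-1+\gamma(2h-\mu^2),\\
\tau_2&=2(1-2\rho)\mu-1+\gamma\mu^2,\qquad \tau_3=-1-4\rho\mu+\gamma\mu^2 .
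\end{aligned}
\end{equation}
At $\rho=0$ we have $T[V]=T_\mu$, where for a number $s$ we write $T_s=\operatorname{diag}((2s-1)I_a,-I_m)$. The first lemma shows that convexity in $\rho$ pushes $T[V]$ into the cone away from the axis.

\begin{lemma}\label{alg}
If $0\le\rho\le1/8$, $s>0$, $\mu\ge(1+18\rho)s$ and $2h\ge\mu^2$, then the matrix with eigenvalues \eqref{4.1} is at least $(1+5\rho)T_s+\rho I$.
\end{lemma}

\begin{proof}
We have $\tau_3\ge-1+\rho(\mu^2-4\mu)\ge-1-4\rho$. Since $(1-4\rho)(1+18\rho)\ge1+5\rho$, we also have $\tau_1,\tau_2\ge2(1+5\rho)s-1$.
\end{proof}

Let $Q=[0,\rho_0]\times[-\xi_0,\xi_0]$ with $\rho_0\le1/8$. Its parabolic boundary is $\partial'Q=\{\rho=\rho_0\}\cup\{|\xi|=\xi_0\}$. No data are prescribed on the axis $\rho=0$.

\begin{theorem}\label{micro}
For each $C_0$ there are $\xi_*,C_*>0$ with the following property. Let $\e,\xi_0\le\xi_*$. Suppose $V\in C^\infty(Q)$ is even in $\xi$ and satisfies $V_{\xi\xi}=\G[V]$, $R'\in\Gamma_{k-1}$ and
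\[
|V|+|V_\xi|+|V_\rho|+|V_{\rho\rho}|\le C_0,\qquad|V_{\rho\xi}|\le2|\xi| .
\]
Then:

{\rm(a)} $\min_{\partial'Q}h-C_*\xi_0^2\le h\le\max_{\partial'Q}h+C_*\xi_0^2$ in $Q$.

{\rm(b)} If $|V_{\rho\xi}|\le|\xi|/2$ on $\partial'Q$, then $|V_{\rho\xi}|\le|\xi|$ in $Q$.
\end{theorem}

\begin{proof}
Write $A=V_{\rho\rho}$ and $B=V_{\rho\xi}$, so that $A_\xi=B_\rho$. All constants depend only on $n$ and $C_0$.

{\it Step 1: structure of the equation.} On the orthogonal complement of $e_1,e_n$, the matrix $R$ has $n-2$ eigenvalues $\Lambda_i$, each equal to $W^2(\xi^2+\e^2\tau_2)$ or $W^2(\xi^2+\e^2\tau_3)$. They involve neither $A$ nor $B$. The remaining entries are
\begin{gather*}
R_{11}=W^2(\xi^2+\e^2\tau_1),\qquad R_{1n}=-2W^2\e\sqrt\gamma\,\mu\xi,\\
R_{nn}=W^2(-\xi^2+\e^2+\e^2\gamma\mu^2),\qquad\eta_1=-\e\sqrt\gamma\,B .
\end{gather*}
Let $s_j=\sigma_j(\Lambda)$ and $Z=R_{11}-2\eta_1R_{1n}+\eta_1^2R_{nn}$. Then $\G=2W^2X/Y$, where
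\begin{align*}
X&=s_{k-1}(1+\eta_1^2)+s_{k-2}Z,\\
Y&=N-s_k-s_{k-1}(R_{11}+R_{nn})-s_{k-2}(R_{11}R_{nn}-R_{1n}^2).
\end{align*}
Since $R=O(\xi^2+\e^2)$, the denominator $Y$ is close to $N$. Hence $\G=\xi^2\G_1+\e^2\G_2$, where $\G_1,\G_2$ are smooth functions of $(\e,\rho,\xi,V,V_\xi,V_\rho,A,B)$. Subscripts on $\G$ will denote partial derivatives in these arguments, and $\partial_\rho,\partial_\xi$ total derivatives.

Since $\partial R_{11}/\partial A=-2W^2\e^2\gamma$, we find
\begin{equation}\label{4.2}
\G_A=-\e^2\gamma\,\mathcal E,\qquad \mathcal E=\alpha_1s_{k-2}+\alpha_2s_{k-1}^2,
\end{equation}
where $\alpha_1=4W^4Y^{-2}(Y+XR_{nn}+s_{k-1}Z)$ and $\alpha_2=4W^4Y^{-2}(1+\eta_1^2)$. These coefficients are smooth in the same arguments and bounded below by a positive constant.

Because $R'\in\Gamma_{k-1}$, we have $s_{k-2}>0$ and $\sigma_{k-3}(\Lambda|i)\ge0$. Here $(\Lambda|i)$ omits the $i$-th entry, and $\sigma_{-1}=0$. In particular $\mathcal E>0$.

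By \eqref{2.4}, increasing the Hessian of $V$ decreases that of $v$, and hence decreases $\sigma_k(S)$. By \eqref{2.6}, the operator
\[
\mathcal L=\partial_\xi^2-\G_B\,\partial_\rho\partial_\xi-\G_A\,\partial_\rho^2
\]
is therefore degenerate elliptic. Differentiating the equation in $\rho$ gives
\begin{equation}\label{4.3}
B_\xi=\mathcal H+\G_AA_\rho+\G_BB_\rho,\qquad
\mathcal H:=\G_\rho+\G_VV_\rho+\G_{V_\xi}B+\G_{V_\rho}A=O(\xi^2+\e^2).
\end{equation}

On $\rho=0$ the function $\G$ does not depend on $A$ or $B$. There $S$ is nondecreasing in $\mu$, so $\G_{V_\rho}\le0$. Together with \eqref{4.2} this gives
\begin{equation}\label{4.4}
\G_{A\rho}\le0,\qquad\mathcal H_A=\G_{A\rho}+\G_{V_\rho}\le0\qquad\text{on }\rho=0 .
\end{equation}

{\it Step 2: proof of {\rm(a)}.} Differentiating \eqref{4.3} in $\rho$ gives
\[
\mathcal LA=\partial_\rho\mathcal H+(\partial_\rho\G_A)A_\rho+(\partial_\rho\G_B)A_\xi .
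\]
Thus there is $C_*$ such that, wherever $|A_\xi|\le1$,
\[
|\mathcal LA|\le C_*\ \text{ if }A_\rho=0,\qquad
|A_{\xi\xi}-(\mathcal H_A+\G_{A\rho})A_\rho|\le C_*\ \text{ if }\rho=0 .
\]
Take $2C_*\xi_*\le1$. Suppose $A+C_*\xi^2$ attains its maximum off $\partial'Q$. There $|A_\xi|\le1$. If $\rho>0$, then $A_\rho=0$ and $\mathcal LA\le-2C_*$. If $\rho=0$, then $A_\rho\le0$ and $A_{\xi\xi}\le-2C_*$. Both are impossible, the second by \eqref{4.4}. The minimum of $A-C_*\xi^2$ is treated in the same way.

{\it Step 3: proof of {\rm(b)}.} The function $B$ is odd, so we work in $\xi\ge0$. Let $\psi=\xi-\xi^2/(4\xi_0)$, so that $\frac34\xi\le\psi\le\xi$. Suppose $B-\psi$ has a positive maximum. It lies off $\partial'Q\cup\{\xi=0\}$, and $\frac12\le B_\xi\le1$ there.

If $\rho=0$, then $B_\rho\le0$. By \eqref{4.3} and \eqref{4.4}, $B_{\xi\xi}=\mathcal H_AB_\rho+O(1)\ge-C$. For small $\xi_*$ this contradicts $B_{\xi\xi}\le\psi''=-1/(2\xi_0)$.

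If $\rho>0$, then $A_\xi=B_\rho=0$. Differentiate \eqref{4.3} in $\xi$, and use \eqref{4.3} again to eliminate $A_\rho$. This gives
\begin{equation}\label{4.5}
\mathcal LB=O(1)+\frac{\partial_\xi\mathcal E}{\mathcal E}\,(B_\xi-\mathcal H),\qquad \tfrac14\le B_\xi-\mathcal H\le2 .
\end{equation}
We have no lower bound for $\mathcal E$, so we need the sign of $\partial_\xi\mathcal E$. From $\partial_\xi W=-\xi\G W$ and $|\partial_\xi\mu|\le2\xi$ we get
\[
\partial_\xi\Lambda_i=W^2\xi\,\big(2+O(\xi^2+\e^2)\big)\ge0 .
\]
Hence $\partial_\xi s_{k-2}=\sum\sigma_{k-3}(\Lambda|i)\,\partial_\xi\Lambda_i\ge0$. The identity $\sigma_{k-2}(\Lambda|i)=s_{k-2}-\Lambda_i\sigma_{k-3}(\Lambda|i)$ gives
\[
|\partial_\xi s_{k-1}|\le Cs_{k-2}+|\Lambda|\,\partial_\xi s_{k-2}.
\]
At our point $\partial_\xi\alpha_1$ and $\partial_\xi\alpha_2$ are bounded. Since $\Lambda$ is small,
\[
\partial_\xi\mathcal E\ge\big(\alpha_1-2\alpha_2|s_{k-1}||\Lambda|\big)\,\partial_\xi s_{k-2}-C\mathcal E\ge-C\mathcal E .
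\]
So \eqref{4.5} gives $\mathcal LB\ge-C$, which contradicts $\mathcal LB\le-1/(2\xi_0)$.

At a negative minimum of $B+\psi$ with $\rho>0$, the same bound on $\partial_\xi\mathcal E$ holds and $-2\le B_\xi-\mathcal H\le-\frac14$. So $\mathcal LB\le C$, whereas $\mathcal LB\ge1/(2\xi_0)$. The case $\rho=0$ is excluded by \eqref{4.4} as before. Hence $|B|\le\psi\le\xi$.
\end{proof}

\section{Construction of the singular solutions}

\subsection{Proof of Theorem \ref{th1}, CASE 1: $m\le n-k$}
We keep the notation of Section 4. Since $a\ge k-1$, the matrix $T_s$ lies in $\Gamma_{k-1}$ for large $s$. So there is $\beta\ge\frac12$ such that
\begin{equation}\label{5.1}
T_s\in\Gamma_{k-1}\iff s>\beta .
\end{equation}
Let $K=64(\beta+1)$ and $\Phi=1-2\beta\rho-K\rho^2$. The positive zero $\rho_1$ of $\Phi$ is less than $1/8$. Fix a smooth function $\zeta(\rho)$ which equals $\rho$ near $0$ and vanishes for $\rho\ge\rho_1/2$. Define
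\[
\phi_t=e^{t\zeta}\sqrt\Phi,\qquad
\Omega_t=\{e^{\e z}\theta:\ \theta\in\Sp^{n-1},\ \rho<\rho_1,\ |z|<\phi_t\},\qquad -t_0\le t\le\e .
\]
If $m=0$ this set has two components, each diffeomorphic to a ball, and we keep one. Then $\Omega_t$ is a smooth bounded domain. Its {\it core} $\Sigma=\{\rho=z=0\}$ is a round $m$-sphere, or a point if $m=0$.

Let $w_t$ solve \eqref{1.1} on $\Omega_t$. Since $|dx|^2=\e^2|x|^2g$, it corresponds to $W=w_t/(\e|x|)$. By uniqueness, $W$ depends only on $(\rho,z)$ and is even in $z$. By (F1) and (F2), $w_t$ depends continuously on $t$ in the locally uniform topology.

Put $\mu^t=-\partial_\rho\log\phi_t$ and $h^t=\partial_\rho\mu^t$. Then $\mu^t(0)=\beta-t$ and $h^0=K/\Phi+2(\mu^0)^2$. Fix $t_0\in(0,\frac14]$ so small that $h^t\ge K-1+(\mu^t)^2$ for $|t|\le t_0$. Lemma \ref{alg} gives
\begin{equation}\label{5.2}
T_{\phi_t}\ge(1+5\rho)T_{\beta-t}+\rho I .
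\end{equation}

In the coordinates $(\theta,y)$ with $y=\log|x|$, the defining function $\phi_t^2-y^2/\e^2$ has Hessian bounded above, and gradient bounded away from zero on $\partial\Omega_t$. Both bounds are uniform in $\e$ and $t$. So the domains satisfy a uniform exterior ball condition, and
\begin{equation}\label{5.3}
d/2\le w_t\le d+Cd^2 .
\end{equation}
By \eqref{5.1}--\eqref{5.3}, Proposition \ref{thin} applies over compact subsets of $\{\rho<\rho_1\}$, uniformly in $t$. Part (c) applies over compact subsets of $\{0<\rho<\rho_1\}$, and also near $\rho=0$ when $t=-t_0$.

\begin{lemma}\label{rim}
Fix $\rho_0,z_0>0$. For small $\e$, every $w_t$ is smooth outside $\{\rho<\rho_0,\ |z|<z_0\}$, and $w_{-t_0}$ is smooth in $\Omega_{-t_0}$.
\end{lemma}

\begin{proof}
It remains to treat points whose projection $\theta$ has small distance $s$ from the rim $\{\rho=\rho_1\}$. Rescale the sphere by $1/s$ near $\theta$, and rescale $z$ and $W$ by $1/\sqrt s$. We obtain the setting of Section 3, with curvature $s^2$, parameter $\e/\sqrt s$ and profile $\phi_t/\sqrt s$. As $s\to0$ the profile converges smoothly to $c\sqrt{y_1}$ on the Euclidean ball $|y-e_1|\le\frac12$. For this profile $T=\operatorname{diag}(3,1,\dots,1)/(4y_1^2)>0$. By \eqref{5.3} and Proposition \ref{thin}(c), there are $s_0,C_4>0$ such that $w_t$ is smooth where $C_4\e^2\le s\le s_0$.

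For $s\le C_4\e^2$, dilate $\R^n$ by $\e^{-2}$ about a point of the rim. As $\e\to0$, the domains converge locally smoothly to a dilate of $\Pi$. Within a small fixed distance of the boundary, (F2) and Lemma \ref{stab} give smoothness. Here the lemma is applied at scale $d$, with an affine $\tilde W$. On compact subsets of the limit domain, the solutions subconverge to a solution with $w\le d$, by (F1) and \eqref{5.3}. It is smooth by Lemma \ref{para}. So Lemma \ref{stab} excludes any sequence of singular points there.
\end{proof}

We now fix the box $Q$. Recall that $V_0=\log\phi_t+V_*(0)+O(\xi^4)$, together with its $\rho$-derivatives. Choose $\rho_0,\xi_0>0$, independent of $\e$ and $t$, such that $\rho_0(h^t(0)+1)\le\frac18$ and
\begin{equation}\label{5.4}
|\partial_\rho V_0+\beta-t|,\quad|\partial_\rho^2V_0+h^t(0)|,\quad|\partial_\rho\partial_\xi^2V_0|\ \le\ \tfrac18\qquad\text{on }Q .
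\end{equation}
Consider the property
\begin{equation}\label{5.5}
v_{zz}>0\ \text{ for }\rho\le\rho_0,\qquad |h-h^t(0)|\le1\ \text{ and }\ |V_{\rho\xi}|\le2|\xi|\ \text{ on }Q .
\end{equation}
By Proposition \ref{thin}, $V-V_0\to0$ uniformly on $Q$, and in $C^4$ near $\partial'Q$. Integrating from $\rho=\rho_0$, we see that for small $\e$, \eqref{5.5} implies
\begin{equation}\label{5.6}
|\mu-(\beta-t)|\le\tfrac12\quad\text{on }Q .
\end{equation}
So \eqref{5.5} gives the hypotheses of Theorem \ref{micro}, with $C_0$ depending only on $n,k,m$. Decrease $\xi_0$ so that $\xi_0\le\xi_*$ and $C_*\xi_0^2\le\frac14$. Put $z_0=\frac12\min\partial_\xi V_0(\rho,\xi_0)$, the minimum being over $\rho\le\rho_0$ and $|t|\le t_0$. Finally fix $\e$ small.

Let $\mathcal I$ be the set of $t\in[-t_0,\e]$ such that $w_{t'}$ is smooth in $\Omega_{t'}$ for all $t'\le t$. By Lemmas \ref{rim} and \ref{stab}, $\mathcal I$ is a relatively open interval containing $-t_0$, and $t\mapsto w_t$ is continuous on $\mathcal I$ in $C^4_{\rm loc}$.

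\begin{lemma}\label{def}
Property \eqref{5.5} holds for all $t\in\mathcal I$, and $\e\notin\mathcal I$.
\end{lemma}

\begin{proof}
It holds at $t=-t_0$, by Proposition \ref{thin}(c) and \eqref{5.4}. Suppose it holds at some $t\in\mathcal I$. On $\partial'Q$ we have $|h-h^t(0)|\le\frac14$ and $|V_{\rho\xi}|\le|\xi|/2$. Theorem \ref{micro} then gives
\[
|h-h^t(0)|\le\tfrac12,\qquad|V_{\rho\xi}|\le|\xi|\qquad\text{on }Q .
\]
Also $v_{zz}=1/\G\ge c$ at the points corresponding to $Q$. The other points with $\rho\le\rho_0$ have $|z|\ge z_0$, and there $v_{zz}\ge c$ by Proposition \ref{thin}(b). So each condition in \eqref{5.5} improves by a fixed amount. The quantities $h$ and $V_{\rho\xi}/\xi$ are continuous with respect to the $C^4$ norm. Hence \eqref{5.5} is both open and closed in $\mathcal I$.

For $t\in\mathcal I$ put $s=\mu(0,0)$. On the core $R'=W^2\e^2T_s$, so $s>\beta$ by \eqref{5.1}. On the other hand $|V-\tilde V|\le C\e^{9/2}$ and $|\partial_\rho^2(V-\tilde V)|\le C$ on $Q$. Interpolation gives $|\partial_\rho(V-\tilde V)|\le C\e^{9/4}$. By \eqref{3.1}, $s=\beta-t+O(\e^2)$. Thus $t\le C\e^2<\e$.
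\end{proof}

It follows that $\mathcal I=[-t_0,t^*)$ for some $t^*<\e$. By (F3), $w_{t^*}$ is not $C^2$. We take $\Omega=\Omega_{t^*}$ and locate the singular set.

Let $t<t^*$. By \eqref{5.5} and \eqref{5.6}, on $Q$ we have $h\ge K-2+(\beta-t)^2$ and $\beta<s\le\beta+1$. Hence
\[
\mu(\rho,0)\ge(1+18\rho)s,\qquad 2h(\rho,\xi)\ge\mu(\rho,0)^2,\qquad|\mu(\rho,\xi)-\mu(\rho,0)|\le\xi^2 .
\]
Apply Lemma \ref{alg} with $\mu(\rho,0)$ and $h(\rho,\xi)$, and use \eqref{2.7}. We get
\[
R'\ge W^2\Big(\big(\tfrac12\xi^2+\e^2\rho\big)I+\e^2(1+5\rho)T_s\Big),\qquad T_s\in\Gamma_{k-1}.
\]
Therefore, uniformly for $t<t^*$,
\begin{equation}\label{5.7}
c\,(\xi^2+\e^2\rho)^{k-1}\le V_{\xi\xi}\le C\qquad\text{on }Q .
\end{equation}
In particular $|z|\le C|\xi|$, and \eqref{2.4} gives $|D^2v|\le C(z^2+\e^2\rho)^{1-k}$ on $\{\rho\le\rho_0,\ |z|\le z_0\}$. Let $t\uparrow t^*$. By (F3) and Lemma \ref{rim}, $w_{t^*}$ is smooth off $\Sigma$. Its singular set is nonempty and invariant under the symmetries, which act transitively on $\Sigma$. So the singular set is exactly $\Sigma$.

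Finally, \eqref{5.5} and \eqref{5.7} give $|\xi-\xi'|^{2k-1}\le C(|z-z'|+|\rho-\rho'|)$ for any two points of $Q$, and $\mu$ is Lipschitz on $Q$. Since $v_z=\xi$ and $v_\rho=\mu$, we get $w_{t^*}\in C^{1,1/(2k-1)}_{\rm loc}$. \qed

\subsection{Proof of Theorem \ref{th1}, CASE 2: $m>n-k$}
Put $l=n-m$, so that $2\le l\le k-1$. For $x=(x',x'')\in\R^{l-1}\times\R^{m+1}$, the metric $g=|x''|^{-2}|dx|^2$ on $\{x''\ne0\}$ is the product $\mathbb H^l\times\Sp^m$. It has $2A_g=\operatorname{diag}(-I_l,I_m)$. Let $r$ be the distance to a fixed point of $\mathbb H^l$.

For $W=W(r)$ and $y=-W'/W$, the eigenvalues of $S/W^2$ are $2y'+1-y^2$ and the entries of a vector $\Lambda\in\R^{n-1}$. These entries are $y^2+1+2y\coth r$, repeated $l-1$ times, and $y^2-1$, repeated $m$ times. By \eqref{2.2} and \eqref{2.3}, $W$ is a solution wherever $y>1$ and
\begin{equation}\label{5.8}
W'=-yW,\qquad 2y'=y^2-1+\frac{NW^{-2k}-\sigma_k(\Lambda)}{\sigma_{k-1}(\Lambda)} .
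\end{equation}

Solve \eqref{5.8} from $r=\delta$ with $W=1$ and $y=1+\delta^{1/k}$. Then $W\le1$. Since $l-1<k-1$, both $\sigma_{k-1}(\Lambda)$ and $\sigma_k(\Lambda)$ tend to $0$ as $y\downarrow1$, locally uniformly in $r>0$. So $y'\to+\infty$ in that limit. Hence $y-1$ is bounded away from $0$ on compact subsets of $r>0$, uniformly for small $\delta$.

If $1+r^{1/k}\le y\le2$ and $W\ge\frac12$, then $\sigma_{k-1}(\Lambda)\ge r^{1-l}(y-1)^{k-l}\ge1$, and so $y'\le C$. Thus $y\le1+r^{1/k}+Cr$ on an interval $[\delta,r_0]$ with $r_0$ independent of $\delta$. A subsequential limit as $\delta\to0$ solves \eqref{5.8} with $y>1$ and $W(0+)=y(0+)=1$. Extend it to a maximal interval $(0,r_1)$.

Since $W=1-r+o(r)$, the function $W$ is not differentiable on the sphere $\Sigma=\{r=0\}$, and no $C^2$ function touches it from below there. Suppose $\varphi$ touches it from above at a point of $\Sigma$. Then $|\n\varphi|\le1$, and $\n^2\varphi\ge0$ along the totally geodesic $\Sigma$. So $S[\varphi]\le0$ on a subspace of dimension $m>n-k$. A matrix in $\Gamma_k$ has at least $k$ positive eigenvalues, hence $F(S[\varphi])=0$. Therefore $W$ is a viscosity solution on $\Omega=\{r<r_1\}$.

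If $r_1=\infty$, then (F2) applied to $w=|x''|W$ gives $W\ge\frac12$. This contradicts $W\le e^{-r}$. So $r_1<\infty$, and $\Omega$ is smooth and bounded.

Suppose $W(r_1-)>0$. Then $\int_0^{r_1}y\,dr$ is finite, and \eqref{5.8} gives $(\log y)'\le Cy$ near $r_1$. So $y$ is bounded, contrary to maximality. Hence $w$ solves \eqref{1.1}, and its singular set is $\Sigma$. \qed

\subsection{Proof of Theorem \ref{th2}}
Let $W$ and $V$ correspond to the smooth solution $w_{-t_0}$ of CASE 1. We stretch it in the $z$ direction onto $\Omega_{t^*}$:
\[
\hat W(\theta,z)=W(\theta,z/\lambda),\qquad\lambda=\phi_{t^*}/\phi_{-t_0}=e^{(t^*+t_0)\zeta}.
\]
Then $\hat W$ is smooth and positive in $\Omega_{t^*}$, and it tends to $0$ at the boundary. It equals $W$ for $\rho\ge\rho_1/2$. We show that $F(S[\hat W])\ge c>0$ over $\{\rho\le\rho_1/2\}$, provided $\e$ was chosen small enough.

Its Legendre transform is $\hat V(\theta,\xi)=V(\theta,\lambda\xi)$. By Proposition \ref{thin}(c) and evenness, for $|\xi|\le1$ we have $|\n\hat V_\xi|\le C|\xi|$ and $T[\hat V]=T_{\phi_{-t_0}}+o(1)+O(\xi^2)$. By \eqref{5.2}, $T_{\phi_{-t_0}}$ lies in a compact subset of $\Gamma_{k-1}$. So \eqref{2.7} and the equation for $V$ give $\hat R'\in\Gamma_{k-1}$ and
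\[
\sigma_{k-1}(\hat R')\ge c(\xi^2+\e^2)^{k-1},\qquad
0<\hat V_{\xi\xi}\le C(\xi^2+\e^2)^{k-1},\qquad|\hat R|\le C(\xi^2+\e^2).
\]
By \eqref{2.2}, \eqref{2.3} and \eqref{2.5}, $F(S[\hat W])\ge c$ for $|\xi|\le\xi_1$, where $\xi_1>0$ is independent of $\e$.

For $|\xi|\ge\xi_1$, the variable $z$ stays away from $0$. Proposition \ref{thin}(b) then gives $S[\hat W]=\lambda^{-2}S[W]+O(\e)$ at corresponding points, with $S[W]$ in a compact subset of $\Gamma_k$. So $F(S[\hat W])\ge c$ there too. Since $S$ is quadratic in $W$, a large multiple of $\e|x|\hat W$ is the required function $\bar w$. \qed

\end{document}
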